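# Murphy's law for prime cones of tropical flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximal prime cone of a tropical flag variety gives a degeneration of the flag variety, inside its Plücker embedding, to an irreducible toric variety. We prove that every toric complete intersection singularity, normal or not, occurs on such a degeneration. This holds for all sufficiently large Grassmannians and flag varieties of types A and C. We deduce that the polytopes of the maximal prime cones fall into an unbounded number of mutation classes. The proof encodes binomial equations by circuits drawn inside the Gelfand–Tsetlin ladder diagram.

## 1. Introduction

### 1.1. Motivation

Speyer and Sturmfels [SS04] showed that the maximal cones of the tropical Grassmannian of 2-planes correspond to trivalent trees, and that each of them gives a toric degeneration. For other flag varieties only some maximal cones have a prime initial ideal. These *prime cones* give Newton–Okounkov polytopes for which the Plücker coordinates form a Khovanskii basis [KM19]. A central problem is to find out which toric varieties they produce.

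In small cases the prime cones have been listed by computer: see [BLMM17] for flags in $\mathbb C^4$ and $\mathbb C^5$, [JKSV26] for $G_2$, and [Cor26] for the $E_6$-Grassmannian. In arbitrary rank, the FFLV cone was described in [FFFM19] for type A and by Balla and Fang [BF23] for type C. The Gelfand–Tsetlin cone was described in [Mak22]. The toric varieties in these three families are normal. Moreover, many of the known polytopes are related to the Gelfand–Tsetlin polytope by combinatorial mutations [FH21, CMZ22].

Normality can fail. Bruns and Conca [BC23] found by computer a term order on a $3\times9$ matrix for which the maximal minors form a SAGBI basis and the initial algebra is not normal. To our knowledge this is the closest earlier result. It leaves open which singularities occur.

### 1.2. Singularities of prime cones

Toric varieties are not assumed to be normal in this paper. A *toric complete intersection* is a variety $\operatorname{Spec}\mathbb C[\Sigma]$, where $\Sigma$ is a pointed affine semigroup whose algebra is a complete intersection.

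**Theorem 1.1** (Theorem 2.3). *For every toric complete intersection $Y$ there is a constant $c$ with the following property. Let $\mathcal F$ be*

- *a variety of flags in $\mathbb C^n$, one member of which has dimension $k$ with $c\le k\le n-c$, or*
- *a variety of isotropic flags in the symplectic space $\mathbb C^{2n}$, one member of which has dimension $k\ge c$.*

*Then $\operatorname{Trop}(\mathcal F)$ has a maximal prime cone whose toric variety contains a torus-stable open subset isomorphic to the product of $Y$ with a torus.*

For example, every cusp $x^a=y^b$ with $a,b$ coprime occurs as the transversal singularity along a divisor. Some hypothesis on $Y$ is necessary, since the singularities of a degeneration of $\mathcal F$ are smoothable. For instance, the cone over the Segre variety $\mathbb P^1\times\mathbb P^2$ is rigid and cannot occur.

The lattice points of FFLV and Gelfand–Tsetlin polytopes index bases of representations. This fails for general prime cones.

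**Corollary 1.2** (Corollary 6.2). *There is $\varepsilon>0$ such that, for complete flag varieties of types $A_{n-1}$ and $C_n$ and any regular dominant weight, the polytopes of the maximal prime cones have at least $\varepsilon n^2$ different Ehrhart polynomials. In particular, they form at least $\varepsilon n^2$ mutation classes.*

The idea of encoding equations by elementary configurations comes from Mnëv's universality theorem [Mnë88] and Vakil's Murphy's law [Vak06]. Matroid realization spaces yield singular initial degenerations of Grassmannians inside the Plücker torus [CL23]. For a maximal prime cone the part inside that torus is smooth, so the singularities must be placed on the boundary. The difficulty is to do so without creating a second component anywhere. We proceed in three steps.

(a) We perform the Gelfand–Tsetlin degeneration only partially, leaving out a set $Z$ of vertices of the ladder diagram of [BCKS00].

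(b) Suitable pieces of $Z$ contribute Rees algebras of Grassmannians of 2-planes. We degenerate these along caterpillar trees, so that they copy, duplicate or interchange variables.

(c) We assemble the pieces into a circuit. A flatness property of each piece keeps the result irreducible.

We do not try to optimize the constant $c$.

### 1.3. Organisation of the paper

Section 2 fixes notation and states the main theorem. Section 3 constructs the partial degenerations. Section 4 treats the algebras attached to polygons, and Section 5 finds them inside the ladder. Section 6 builds the circuits and proves the main results.

## 2. Preliminaries: tropical flag varieties

### 2.1. Plücker embedding

In type A put $N=n$ and fix a non-empty set $K\subseteq\{1,\dots,n-1\}$. In type C put $N=2n$, fix a non-empty set $K\subseteq\{1,\dots,n\}$, and use the symplectic form $\sum_i e_{2i-1}^*\wedge e_{2i}^*$. Let $\mathcal F$ be the variety of flags in $\mathbb C^N$ with dimension set $K$, isotropic in type C.

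Let $\mathcal S$ be the polynomial ring in the Plücker variables $X_I$, where $I=\{i_1<\dots<i_k\}$ and $k\in K$. Let $\mathfrak I\subset\mathcal S$ be the ideal of $\mathcal F$. The ring $R=\mathcal S/\mathfrak I$ is graded by the weights $\lambda=\sum_{k\in K}m_k\omega_k$, and $R_\lambda\cong V_\lambda^*$.

In type A every $I$ is called *admissible*. In type C we call $I$ admissible if $i_r\ge2r-1$ for all $r$. In both types, $\dim V_\lambda$ is the number of semistandard tableaux of shape $\lambda$ with admissible columns; in type C this is due to King [Kin76]. Let $\mathcal S'\subseteq\mathcal S$ be generated by the admissible variables, and put $\mathfrak I'=\mathfrak I\cap\mathcal S'$. We will see in Proposition 3.1 that $\mathcal S'/\mathfrak I'=R$.

### 2.2. Prime cones

Initial forms consist of the terms of lowest weight. The fan $\operatorname{Trop}(\mathcal F)$ consists of those $\mathbf v$ for which $\operatorname{in}_{\mathbf v}\mathfrak I$ contains no monomial. We do not divide by the lineality space, so its dimension is $\dim R$. A maximal cone is *prime* if its relative interior gives a prime initial ideal.

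We use two standard facts [Stu96]. Passing to an initial ideal preserves multigraded Hilbert functions. Also, $\operatorname{in}_{\mathbf v'}\operatorname{in}_{\mathbf v}=\operatorname{in}_{\mathbf v+\epsilon\mathbf v'}$ on a given homogeneous ideal for small $\epsilon>0$.

Call an ideal *toric* if it is the kernel of a map sending the variables to non-zero multiples of Laurent monomials. A prime binomial ideal containing no variable is toric [ES96].

**Lemma 2.1.** *If $\operatorname{in}_{\mathbf v}\mathfrak I'$ is toric, then $\mathcal S'/\operatorname{in}_{\mathbf v}\mathfrak I'$ is the coordinate ring of the degeneration given by a maximal prime cone of $\operatorname{Trop}(\mathcal F)$.*

*Proof.* No $X_J$ vanishes on $\mathcal F$. In type C, suppose that $J$ contains $t$ of the pairs $\{2i-1,2i\}$. Since $|J|\le n$, we can match them with $t$ pairs $\{2i'-1,2i'\}$ disjoint from $J$. The vectors $e_{2i-1}+e_{2i'-1}$ and $e_{2i}-e_{2i'}$, together with the remaining $e_j$ for $j\in J$, span an isotropic space with $X_J\neq0$.

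The admissible coordinates are linearly independent, so their Laurent monomials are distinct. Adding to $\mathbf v$ a small linear function of their exponents does not change the initial ideal. We may therefore assume that their weights are distinct.

Expand each non-admissible $X_J$ in admissible coordinates, and give it the lowest weight occurring in the expansion. The resulting initial ideal of $\mathfrak I$ contains $\operatorname{in}_{\mathbf v}\mathfrak I'$ and a form $X_J-\gamma X_I$, with $\gamma\ne0$, for each such $J$. By comparison of Hilbert functions these generate it. It is thus toric, with the same quotient ring. It is homogeneous for a space of weights of dimension $\dim R$, so its cone is maximal. ∎

### 2.3. Toric complete intersections

We need the structure theorem of Fischer, Morris and Shapiro, combined with Rosales' presentation of a gluing.

**Theorem 2.2** ([FMS97, Ros97]). *Let $\Sigma$ be a pointed affine semigroup which is not free, and suppose that $\mathbb C[\Sigma]$ is a complete intersection. Then the minimal generators of $\Sigma$ split into two non-empty sets, generating complete intersection semigroups $\Sigma_1,\Sigma_2$, such that*
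$$\mathbb C[\Sigma]=\mathbb C[\Sigma_1]\otimes\mathbb C[\Sigma_2]/(m-m')$$
*for non-constant monomials $m\in\mathbb C[\Sigma_1]$ and $m'\in\mathbb C[\Sigma_2]$.*

Our main result is the following.

**Theorem 2.3.** *Let $Y=\operatorname{Spec}\mathbb C[\Sigma]$ be a toric complete intersection. There is a constant $c$ such that, if $c\le k\le N-c$ for some $k\in K$, then the toric variety of some maximal prime cone of $\operatorname{Trop}(\mathcal F)$ has a torus-stable open subset isomorphic to $Y\times(\mathbb C^*)^{\dim\mathcal F-\dim Y}$.*

The proof is completed in Section 6.2.

## 3. Partial Gelfand–Tsetlin degenerations

### 3.1. The ladder

To $I$ we attach the lattice path from $(0,0)$ to $(N-|I|,|I|)$ whose $j$-th step goes north if $j\in I$ and east otherwise. The *ladder* is the directed graph formed by the paths of all admissible $I$. Its source is $(0,0)$ and its sinks are the vertices $(N-k,k)$ with $k\in K$. Under the hypothesis of Theorem 2.3 it contains a square grid whose size tends to infinity with $c$.

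Let $(x_{rj})$ be a generic matrix with $\max K$ rows and $N$ columns. The north edge ending at $(a,h)$ carries the entry $x_{h,a+h}$. The product of the entries along the path of $I$ is then the diagonal term of the minor on rows $1,\dots,|I|$ and columns $I$.

The *window* $[h,j]$ is the submatrix on rows $h,h+1$ and columns $j,j+1$. We identify the vertex $(a,h)$ with the window $[h,a+h]$.

Fix a set $Z$ of vertices, and assume that the square grid of radius $3$ around each of them lies in the ladder. For a large constant $C$, give $x_{rl}$ the weight
$$\omega_{rl}=Cl+\#\{[h,j]\notin Z: h\ge r,\ j<l\}.$$
An *inversion* of a term of a minor is a pair of its entries, one strictly above and to the right of the other. We claim:

> $(*)$ A term has minimal weight if and only if, for each of its inversions, all windows in the rectangle spanned by the two entries belong to $Z$.

Indeed, fix a window $[h,j]\notin Z$. Let $\alpha$ count the entries $x_{rl}$ of the term with $r\le h$, $l>j$, and let $\beta$ count those with $r>h$, $l\le j$. The window contributes $\alpha$ to the weight. The difference $\alpha-\beta$ does not depend on the term, and $\min(\alpha,\beta)=0$ for the diagonal term. This proves $(*)$.

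Let $Y_I$ be the initial form of the minor of $I$, and let $\mathbf w_I$ be its weight.

**Proposition 3.1.** *We have $\mathcal S'/\mathfrak I'=R$, and $\operatorname{in}_{\mathbf w}\mathfrak I'$ is the kernel $\mathfrak I_Z$ of the map $X_I\mapsto Y_I$.*

*Proof.* In type A, substituting minors into a relation and taking the part of lowest weight gives $\operatorname{in}_{\mathbf w}\mathfrak I'\subseteq\mathfrak I_Z$.

In type C we first make the rows isotropic (compare [MM24]). Keep the variables $x_{rl}$ with $l\ge2r-1$. For $i<r$ put $x_{r,2i-1}=0$, and define by descending induction on $i$
$$x_{r,2i}=-x_{i,2i-1}^{-1}\sum_{l>i}\bigl(x_{i,2l-1}x_{r,2l}-x_{i,2l}x_{r,2l-1}\bigr).$$
By induction, the lowest weight of this rational function is at least $C(2i+4)-O(1)$, which exceeds $\omega_{r,2i}$. For admissible $I$, the form $Y_I$ involves only entries on the path of $I$ or in windows of $Z$, and these have not been replaced. So $Y_I$ is still the initial form of the minor, and the same inclusion follows.

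The products of the $Y_I$ indexed by semistandard tableaux have distinct leading monomials for a diagonal term order. Hence
$$\dim V_\lambda\le\dim(\mathcal S'/\mathfrak I_Z)_\lambda\le\dim(\mathcal S'/\mathfrak I')_\lambda\le\dim R_\lambda=\dim V_\lambda .$$
Both assertions follow. ∎

### 3.2. The segment algebra

A vertex is *plain* if it is not in $Z$. An edge is plain if both its ends are. A *segment* is a directed path with plain ends and with all other vertices in $Z$. In particular, plain edges are segments.

Introduce a variable $g_\nu$ for each plain vertex $\nu$. For a segment $Q$ from $\nu$ to $\nu'$, let $Y_Q$ be the initial form of the minor on the rows and columns of its north edges. An empty minor equals $1$. We identify $Q$ with the element
$$Y_Q\,g_{\nu'}/g_\nu .$$
Let $B$ be the algebra generated by all segments, graded by the exponents of the $g_\nu$. We identify $\lambda=\sum m_k\omega_k$ with the degree of $\prod_k(g_{(N-k,k)}/g_{(0,0)})^{m_k}$.

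**Lemma 3.2.** *Every monomial in segments of degree $\lambda$ splits into paths from the source to sinks, and $B_\lambda\cong(\mathcal S'/\mathfrak I_Z)_\lambda$. Moreover, $\dim B\ge|E|-|Z|$, where $E$ is the edge set of the ladder.*

*Proof.* The first assertion is the decomposition of an integral flow on an acyclic graph into paths.

Suppose that the path of $I$ passes through a plain vertex $(a,h)$ with $0<h<|I|$. Then $i_h\le a+h<i_{h+1}$. By $(*)$, every term of $Y_I$ matches the first $h$ rows with the columns $i_1,\dots,i_h$. So $Y_I$ is the product of the $Y_Q$ over the segments of its path. This gives the second assertion.

Attach to each horizontal edge $\nu\to\nu'$ the monomial $g_{\nu'}/g_\nu$, and to each north edge the same ratio times its entry. Here we use auxiliary variables $g_\nu$ for $\nu\in Z$. These monomials are algebraically independent, and the leading monomial of a segment is their product along it. By flow decomposition, the segments span the space of functions on $E$ satisfying conservation at $Z$. This space has dimension $|E|-|Z|$. ∎

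## 4. Polygon algebras

The trinomials in this section are exchange relations of a cluster algebra of type A with coefficients given by laminations [FT18]. Their degenerations are versions of those in [SS04, BMN21]. We prove what we need directly.

A *polygon datum* consists of:

- a finite set $V$ of points on a circle;
- a family $\mathcal D$ of *arcs*, that is, cyclic intervals of $V$;
- a total order $\prec$ on $V$ all of whose initial segments are arcs.

Take variables $z_D$ for $D\in\mathcal D$ and $\sigma_a,\tau_a$ for $a\in V$. Put $z_{ab}=\prod_{D\ni a,b}z_D$. The *polygon algebra* $G$ is generated by the $z_D$ and the *chords*
$$p_{ab}=p_{ba}=\sigma_a\tau_b/z_{ab}\qquad(a\prec b).$$
Chords joining neighbours on the circle are *sides*.

A *realization* in a field consists of vectors $v_a$ in the plane and non-zero values of the $z_D$. It gives the symbol $p_{ab}$ the value $\det(v_a,v_b)/z_{ab}$, where $a,b$ are listed clockwise from a fixed base point.

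Let $d(a,b)$ be the distance between $a$ and $b$ in the order $\prec$. For arbitrary numbers $\gamma_a$, consider the weights
$$\operatorname{wt}(z_D)=0,\qquad\operatorname{wt}(p_{ab})=\gamma_a+\gamma_b-d(a,b).\tag{4.1}$$

**Lemma 4.1.**

1. *The ideal of $G$ is generated by binomials which are initial forms, for (4.1), of polynomials vanishing in every realization.*
2. *$G$ is a free module over the polynomial ring in the $z_D$ and the sides.*
3. *Given a triangulation, inverting its diagonals turns $G$ into the polynomial ring in the $z_D$ and the sides over the Laurent ring in the diagonals. In particular, $\dim G=2|V|-3+|\mathcal D|$.*
4. *If $a,a'\prec b\prec c,c'$, then $p_{ac}p_{a'b}p_{bc'}$ and $p_{a'c'}p_{ab}p_{bc}$ agree in $G$ up to a Laurent monomial in the $z_D$.*

*Proof.* Let $a,b,c,d$ be in cyclic order. An arc contains at least as many chords of either non-crossing pairing of these points as of the crossing pairing. So the Plücker relation reads
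$$p_{ac}p_{bd}=z'\,p_{ab}p_{cd}+z''\,p_{ad}p_{bc},\tag{4.2}$$
where $z',z''$ are monomials in the $z_D$.

Among the four points, the first two for $\prec$ are cyclically adjacent. The pairing joining them is therefore non-crossing, and its term has strictly larger weight than the other two. Those two terms have equal weight and are equal in $G$. The initial form of (4.2) thus replaces two crossing chords by two non-crossing ones. This decreases the total Euclidean length. Modulo these initial forms, every monomial is therefore a monomial in the $z_D$ times a product of non-crossing chords.

Such a product is determined by its exponents of $\sigma$ and $\tau$. To see this, run through $V$ in the order $\prec$. Each new point is adjacent to one end of the arc already visited. The chords ending at it must be the unfinished chords starting nearest to that end.

Hence these monomials form a basis of $G$, which proves (1). Part (2) follows because sides cross nothing.

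If a chord $ac$ crosses a diagonal $bd$ of the triangulation, then $ab,cd,ad,bc$ each cross fewer diagonals than $ac$. Induction on this number proves (3), since the chords of a triangulation and the $z_D$ are algebraically independent. Part (4) is immediate from the definition. ∎

## 5. Gadgets

### 5.1. Ports

From now on $Z$ is a disjoint union of *gadgets*, whose shapes are given below. We require that vertices of different gadgets never differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$.

For $\nu\in Z$ consider the two paths
$$\nu-(1,0)\to\nu+(-1,1)\to\nu+(0,1),\qquad\nu-(0,1)\to\nu+(1,-1)\to\nu+(1,0).$$
The *port* of $\nu$ is the set of plain edges among these four. Let $\mu_\nu\in B$ be their product. The ports of two vertices can meet only if the vertices differ by $\pm(1,-2)$ or $\pm(2,-1)$, and they then meet in at most one edge. Within each gadget below, the ports are disjoint.

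We attach to each gadget a polygon datum, a realization and a triangulation. We translate coordinates freely and shift matrix indices accordingly. Values of chords are stated up to sign.

### 5.2. Strings

A *string* of length $q\ge3$ has vertices $(1,0),\dots,(q,0)$. Put $V=\{0,\dots,q+2\}$ and
$$c_0=(1,0),\qquad c_j=(x_{0j},x_{1j})\quad(1\le j\le q+1),\qquad c_{q+2}=(0,1).$$
For $1\le j\le q+1$ let $\alpha_j=g_{(j,-1)}$ and $\beta_j=g_{(j-1,1)}$. Let $\alpha_0=g_{(0,0)}$ and $\beta_{q+2}=g_{(q+1,0)}$. By $(*)$, the segments meeting the string are
$$\det(c_a,c_b)\,\beta_b/\alpha_a\qquad(a<b,\ a\le q,\ b\ge2).\tag{5.1}$$

Let $\mathcal D$ consist of the sets $\{0,\dots,j\}$ with $2\le j\le q-1$. Give the corresponding $z_D$ the value $\mu_{(j,0)}=\alpha_{j+1}\beta_{j+1}/(\alpha_j\beta_j)$. With $\kappa=\alpha_q\beta_q$, put
$$v_a=c_a\sqrt\kappa/\alpha_a\quad(a\le q),\qquad v_b=c_b\beta_b/\sqrt\kappa\quad(b\ge q).$$
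In this realization $p_{ab}$ is the segment (5.1). The two remaining chords are
$$p_{01}=\mu_{(1,0)},\qquad p_{q+1,q+2}=\mu_{(q,0)}.$$

We use three polygon data on strings. In each case the members of $\mathcal D$ and the initial segments of $\prec$ are arcs.

**Wire.** The cyclic order is $0,1,\dots,q-1,q+1,q,q+2$, and
$$q+2\prec0\prec q\prec q+1\prec q-1\prec\dots\prec1.$$
The triangulation consists of all diagonals through $q$. By Lemma 4.1(4), up to a Laurent monomial in the $z_D$ we have in $G$
$$p_{q+1,q+2}\,p_{0q}\,p_{1q}=p_{01}\,p_{q,q+1}\,p_{q,q+2}.\tag{5.2}$$

**Reverse wire.** Replace $a$ by $q+2-a$ in the cyclic order, the order $\prec$ and the triangulation of a wire.

**Fork.** Here $q=3$. The cyclic order is $0,2,1,4,3,5$, and $5\prec0\prec2\prec3\prec4\prec1$. The diagonals are $25,23,13$. With $z=z_{\{0,1,2\}}$, we have in $G$
$$p_{01}p_{23}p_{25}=z\,p_{02}p_{12}p_{35},\qquad p_{45}p_{13}p_{23}=z\,p_{12}p_{34}p_{35}.\tag{5.3}$$

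### 5.3. The cross

The *cross* has the nine vertices $(j,0)$ and $(0,j)$ with $-1\le j\le3$. Put $c_j=(x_{0j},x_{1j})$ for $-1\le j\le4$, and
$$u_0=x_{-1,-1}c_0-x_{-1,0}c_{-1},\qquad u_1=c_1,\qquad u_2=x_{22}c_1-x_{21}c_2,$$
$$u_{h+1}=x_{h+1,h+1}u_h-x_{h,h+1}x_{h+1,h}u_{h-1}\qquad(h=2,3).$$
A segment through the centre can begin in four ways and end in eight ways. These twelve possibilities are the points of $V$. In the table, $1\le j\le3$.

| point $a$ | arm | plain end $o(a)$ | vector |
|---|---|---|---|
| $\mathsf w_0$ | west | $(-2,0)$ | $(1,0)$ |
| $\mathsf w_1$ | west | $(-1,-1)$ | $c_{-1}$ |
| $\mathsf s_1$ | south | $(-1,-1)$ | $c_0$ |
| $\mathsf s_0$ | south | $(0,-2)$ | $u_0$ |
| $\mathsf e_j$ | east | $(j,1)$ | $c_{j+1}$ |
| $\mathsf e_4$ | east | $(4,0)$ | $(0,1)$ |
| $\mathsf n_j$ | north | $(1,j)$ | $u_j$ |
| $\mathsf n_4$ | north | $(0,4)$ | $u_4$ |

Written as rows times columns, the maximal rectangles allowed by $(*)$ are
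$$\{0,1\}\times\{-1,\dots,4\},\quad\{-1,0,1\}\times\{-1,0\},\quad\{0,1,2\}\times\{1,2\},\quad\{2,3\}^2,\quad\{3,4\}^2 .$$
Expand along the rows other than $0$ and $1$. This shows that, for a segment $Q$ through the centre, $Y_Q$ is the determinant of the two corresponding vectors.

Let $\kappa=g_{(-1,1)}g_{(1,-1)}$. Define $v_a$ by multiplying the listed vector by $\sqrt\kappa/g_{o(a)}$ on the west and south arms, and by $g_{o(a)}/\sqrt\kappa$ on the east and north arms. The family $\mathcal D$ has eight members.

| arc $D$ | value of $z_D$ |
|---|---|
| $\{\mathsf w_0,\mathsf w_1,\mathsf s_1\}$ | the segment from $(-1,-1)$ to $(1,-1)$ |
| $\{\mathsf s_0,\mathsf s_1,\mathsf w_1\}$ | the segment from $(-1,-1)$ to $(-1,1)$ |
| $\{\mathsf n_1,\mathsf e_1,\dots,\mathsf e_4\}$ | the segment from $(-1,1)$ to $(1,1)$ |
| $\{\mathsf e_1,\mathsf n_1,\dots,\mathsf n_4\}$ | the segment from $(1,-1)$ to $(1,1)$ |
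| $\{\mathsf e_i,\dots,\mathsf e_4\}$, $i=1,2$ | $\mu_{(i,0)}$ |
| $\{\mathsf n_i,\dots,\mathsf n_4\}$, $i=1,2$ | $\mu_{(0,i)}$ |

The chords joining a beginning to an ending are the $32$ segments through the centre.

To compute the other chords, let $T_{ij}$ be the tridiagonal determinant on rows and columns $i,\dots,j$, with $T_{j+1,j}=1$. By $(*)$, it is the form $Y_Q$ of the segment entering the north arm from $(-1,i-1)$ and ending at $o(\mathsf n_j)$. The recurrence for the $u_h$ gives, for $j\ge1$ and for $1\le i<j$ respectively,
$$\det(u_j,c_2)=T_{2j}\det(c_1,c_2),\qquad
\det(u_j,u_i)=T_{i+2,j}\det(c_1,c_2)\,x_{21}\prod_{h=2}^ix_{h,h+1}x_{h+1,h}.$$
The remaining determinants are read off directly. Dividing by $z_{ab}$, we obtain:

- $p_{\mathsf w_1\mathsf s_1}=p_{\mathsf e_1\mathsf n_1}=1$;
- $p_{\mathsf w_0\mathsf w_1}=\mu_{(-1,0)}$ and $p_{\mathsf e_3\mathsf e_4}=\mu_{(3,0)}$;
- $p_{\mathsf w_0\mathsf s_1}$ is the segment from $(-2,0)$ to $(-1,1)$;
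- $p_{\mathsf n_1\mathsf e_j}$, for $j\ge2$, is the segment from $(1,-1)$ to $o(\mathsf e_j)$;
- $p_{\mathsf e_i\mathsf e_j}$, for $i\le2$ and $i<j$, is the segment from $(i+1,-1)$ to $o(\mathsf e_j)$.

The same statements hold after exchanging the two coordinates, $\mathsf w$ with $\mathsf s$, and $\mathsf e$ with $\mathsf n$. Each of the $54$ segments meeting the cross has now occurred exactly once. The chords $p_{\mathsf w_0\mathsf s_0}$ and $p_{\mathsf n_i\mathsf e_j}$ with $i,j\ge2$ remain, and we call them *auxiliary*.

We take the cyclic order
$$\mathsf w_0,\mathsf w_1,\mathsf s_1,\mathsf s_0,\mathsf n_4,\mathsf n_2,\mathsf n_3,\mathsf n_1,\mathsf e_1,\mathsf e_3,\mathsf e_2,\mathsf e_4$$
and the total order
$$\mathsf e_4\prec\mathsf w_0\prec\mathsf e_2\prec\mathsf e_3\prec\mathsf w_1\prec\mathsf e_1\prec\mathsf n_1\prec\mathsf s_1\prec\mathsf n_3\prec\mathsf n_2\prec\mathsf s_0\prec\mathsf n_4 .$$
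This is a polygon datum. The diagonals of the triangulation are
$$\mathsf e_2\mathsf w_0,\ \mathsf e_2\mathsf w_1,\ \mathsf e_2\mathsf e_1,\ \mathsf w_1\mathsf e_1,\ \mathsf n_2\mathsf s_0,\ \mathsf n_2\mathsf s_1,\ \mathsf n_2\mathsf n_1,\ \mathsf s_1\mathsf n_1,\ \mathsf w_1\mathsf n_1 .$$
In $G$ we have
$$p_{\mathsf w_0\mathsf s_0}p_{\mathsf w_1\mathsf s_1}=p_{\mathsf w_0\mathsf s_1}p_{\mathsf w_1\mathsf s_0},\qquad p_{\mathsf n_i\mathsf e_j}p_{\mathsf n_1\mathsf e_1}=p_{\mathsf n_i\mathsf e_1}p_{\mathsf n_1\mathsf e_j}.\tag{5.4}$$
The corresponding trinomials (4.2) show that the values of the auxiliary chords lie in $B$. Finally, Lemma 4.1(4) gives in $G$, up to Laurent monomials in the $z_D$,
$$p_{\mathsf e_3\mathsf e_4}p_{\mathsf w_0\mathsf e_2}p_{\mathsf w_1\mathsf e_2}=p_{\mathsf w_0\mathsf w_1}p_{\mathsf e_2\mathsf e_3}p_{\mathsf e_2\mathsf e_4},\qquad
p_{\mathsf n_3\mathsf n_4}p_{\mathsf s_0\mathsf n_2}p_{\mathsf s_1\mathsf n_2}=p_{\mathsf s_0\mathsf s_1}p_{\mathsf n_2\mathsf n_3}p_{\mathsf n_2\mathsf n_4}.\tag{5.5}$$

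### 5.4. The algebra of a gadget

Let $\Gamma$ be a gadget with polygon algebra $G$, and let $F_\Gamma$ be the union of its ports. For each non-empty port, exactly one generator of $G$ has the value $\pm\mu_\nu$ in the realization. Define $G_\Gamma$ as the quotient of $G\otimes\mathbb C[F_\Gamma]$ by the *port equations*, which set this generator equal to $\pm\mu_\nu$. For a cross we also set $p_{\mathsf w_1\mathsf s_1}$ and $p_{\mathsf e_1\mathsf n_1}$ equal to their values $\pm1$.

The *terminals* are the two end vertices of a wire or reverse wire, the three vertices of a fork, and the four end vertices of a cross. We write $\doteq$ for equality up to sign and a Laurent monomial in the inverted variables.

**Proposition 5.1.**

1. *$G_\Gamma$ is a domain in which all generators are non-zero. It is generated by $F_\Gamma$ and the symbols of segments. Its dimension is $|F_\Gamma|+|E_\Gamma|-|\Gamma|$, where $E_\Gamma$ is the set of edges meeting $\Gamma$.*
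2. *Any assignment of integer degrees to $F_\Gamma$ extends to a grading of $G_\Gamma$. There are weights (4.1) for which all generators occurring in the added equations have weight zero.*
3. *$G_\Gamma$ is flat over the polynomial ring in the edges of the following ports: all but the last for a wire; all but the first for a reverse wire; those of $(-1,0)$ and $(0,-1)$ for a cross.*
4. *There is a set $U_\Gamma$ of segments with two properties. First, every plain vertex with an edge into $\Gamma$ is the start of one of them, and every plain vertex with an edge from $\Gamma$ is the end of one of them. Second, after inverting $U_\Gamma$ and the edges of non-terminal ports, $G_\Gamma$ is presented by the generators $U_\Gamma\cup F_\Gamma$ and the relations*
$$\begin{array}{ll}
\mu_{(1,0)}\doteq\mu_{(q,0)}&\text{for a wire or reverse wire},\\
\mu_{(1,0)}\doteq\mu_{(2,0)}\doteq\mu_{(3,0)}&\text{for a fork},\\
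\mu_{(-1,0)}\doteq\mu_{(3,0)},\quad\mu_{(0,-1)}\doteq\mu_{(0,3)}&\text{for a cross}.
\end{array}$$

*Proof.* (1) For a cross, grade $G$ by the numbers of chords at $\mathsf w_1$ and at $\mathsf e_1$. The two sides set equal to $\pm1$ have degrees $(1,0)$ and $(0,1)$. The quotient is therefore the degree zero part of a localization of $G$, and is a domain.

If $A$ is a domain and $0\ne f\in A$, then $A[e_1,\dots,e_l]/(e_1\cdots e_l-f)$ is free over $A$. A basis is given by the monomials not divisible by $e_1\cdots e_l$, so this ring embeds in $A[e_2^{\pm1},\dots,e_l^{\pm1}]$. Applying this to each port shows that $G_\Gamma$ is a domain. Auxiliary chords are redundant by (5.4).

By Lemma 4.1(3), $\dim G_\Gamma-|F_\Gamma|$ is $(2q+3)+(q-2)-q=2q+1$ for a string, and $21+8-8-2=19$ for a cross. The numbers $|E_\Gamma|$ are $3q+1$ and $28$ respectively.

(2) The chords occurring in the added equations form a forest on $V$. So the sums $\gamma_a+\gamma_b$ can be prescribed arbitrarily on them. This gives the weights. It also gives the gradings, by putting $\deg p_{ab}=\gamma_a+\gamma_b-\deg z_{ab}$.

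(3) The generators attached to the listed ports are sides or variables $z_D$. The two chords set equal to $\pm1$ are sides as well. The claim follows from Lemma 4.1(2) by base change, because the remaining ports give free extensions.

(4) Let $U_\Gamma$ consist of those sides, diagonals of the triangulation and variables $z_D$ which are symbols of segments meeting $\Gamma$. For a wire, the chords $0q,\dots,(q-1)q$ and the sides other than $01$ use every entrance and exit. For a fork, so do $02,13,25,34$. For a cross, so do the four segments $z_D$, the chords $\mathsf w_0\mathsf e_2,\mathsf e_1\mathsf e_2,\mathsf e_2\mathsf e_3,\mathsf e_2\mathsf e_4$, and their mirror images.

By Lemma 4.1(3), after localization the polygon algebra becomes a polynomial ring over a Laurent ring. The polynomial variables are $p_{01}$ for a wire, $z$ for a fork, and $p_{\mathsf w_0\mathsf w_1},p_{\mathsf s_0\mathsf s_1}$ for a cross. These variables, and the $z_D$ of non-terminal ports, are eliminated by their port equations. By (5.2), (5.3) and (5.5), the remaining port equations are the stated relations. Reverse wires are symmetric to wires. ∎

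### 5.5. A criterion for primeness

For a union $W$ of gadgets, let $G_W$ be the tensor product of their algebras, with the copies of each shared edge identified. Let $\mathcal G$ be the polynomial ring over $G_Z$ in the plain edges belonging to no port. Call $W$ *integral* if $G_W$ is a domain in which all generators are non-zero.

**Lemma 5.2.** *Let $W_1,W_2$ be disjoint and integral, and let $F$ be the set of edges shared by their ports. If $G_{W_2}$ is flat over $\mathbb C[F]$, then $W_1\cup W_2$ is integral. The flatness holds automatically if $|F|\le1$.*

*Proof.* By Proposition 5.1(2), $G_{W_2}[F^{-1}]$ is a Laurent ring in $F$ over a domain $A$. By flatness, $G_{W_1}\otimes_{\mathbb C[F]}G_{W_2}$ embeds in
$$G_{W_1}[F^{-1}]\otimes_{\mathbb C[F]}G_{W_2}=G_{W_1}[F^{-1}]\otimes_{\mathbb C}A,$$
which is a domain. Torsion-free modules over $\mathbb C[e]$ are flat. ∎

**Proposition 5.3.** *If $Z$ is integral, then $\bigoplus_\lambda\mathcal G_\lambda$ is the coordinate ring of the degeneration given by a maximal prime cone of $\operatorname{Trop}(\mathcal F)$.*

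*Proof.* Let $P$ be the polynomial ring on the plain edges and the generators of the polygon algebras, omitting the sides set equal to $\pm1$. The realizations give a surjection $P\to B$. Its kernel $J$ is homogeneous for the grading of Section 3.2. This grading is positive, as one sees by giving $g_{(a,h)}$ the degree $a+h$.

Give plain edges the weight zero, and use the weights of Proposition 5.1(2) on each gadget. Write $\mathcal G=P/J_0$. By Lemma 4.1(1), we have $J_0\subseteq\operatorname{in}J$. Inverting all plain edges and using Proposition 5.1(1) and (2) gives $\dim\mathcal G=|E|-|Z|$. By Lemma 3.2,
$$\dim P/J_0\le\dim B=\dim P/\operatorname{in}J .$$
Since $J_0$ is prime, $J_0=\operatorname{in}J$. Thus $\dim\mathcal G_\lambda=\dim B_\lambda$.

Map $X_I$ to the product in $P$ of the segments of its path, with the sign prescribed by the realizations. Let $\mathbf w'_I$ be the weight of this product. This map preserves weights and sends $\mathfrak I_Z$ into $J$. Hence $\operatorname{in}_{\mathbf w'}\mathfrak I_Z$ lies in the kernel of $\mathcal S'\to\mathcal G$.

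The algebra $\mathcal G$ is generated by segments. By Lemma 3.2, the image of $\mathcal S'_\lambda$ is therefore all of $\mathcal G_\lambda$, whose dimension is $\dim(\mathcal S'/\mathfrak I_Z)_\lambda$. So the kernel equals
$$\operatorname{in}_{\mathbf w'}\mathfrak I_Z=\operatorname{in}_{\mathbf w+\epsilon\mathbf w'}\mathfrak I' .$$
The prime binomial ideal $J_0$ is toric, and hence so is this kernel. Now apply Lemma 2.1. ∎

## 6. Circuits and maximal prime cones

### 6.1. Cables and junctions

A *cable* is a sequence of wires, each of length at least $10$. The first vertex of each wire is obtained from the last vertex of the preceding one by adding
$$(1,-2),\qquad(2,-1)\qquad\text{or}\qquad(-1,2).$$
Consecutive wires share exactly one port edge. Cables run from left to right. Since the steps and the lengths can be chosen, a cable can be continued to any prescribed height, and can end at any point sufficiently far to the right.

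We connect cables by four *junctions*. The table gives the last vertices of the incoming cables and the first vertices of the outgoing cables, from top to bottom.

| junction | additional gadget | incoming | outgoing |
|---|---|---|---|
| duplication | fork $(1,0),(2,0),(3,0)$ | $(-1,1)$ | $(1,2)$, $(4,-2)$ |
| product | none | $(-1,2)$, $(1,-2)$ | $(0,0)$ |
| interchange | cross centred at $(0,0)$ | $(-3,1)$, $(1,-3)$ | $(-1,5)$, $(5,-1)$ |
| equation | reverse wire $(1,0),\dots,(30,0)$ | $(-1,1)$, $(31,-2)$ | none |

At an equation junction, we take the last wire of the lower cable to have length $10$ and to be reached by the step $(-1,2)$.

The separation condition of Section 5.1 holds at each junction. Each incoming or outgoing end shares exactly one port edge with each terminal to which it is connected. We call these edges *active*, as well as the edges shared by consecutive wires of a cable. At a free end of a cable we declare one port edge active.

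Checking the differences $\pm(1,-2)$ and $\pm(2,-1)$ shows that there are only two further kinds of shared edges.

- At a duplication, the second port of the upper outgoing wire meets the last port of the fork.
- At an equation, the first nine ports of the last wire of the lower cable meet non-terminal ports of the reverse wire.

These edges are inactive. Thus non-terminal ports contain no active edge. Each terminal port contains exactly one, except for the first port after a product, which contains two. No two active edges have a common end.

Let $U$ consist of all inactive plain edges and all the sets $U_\Gamma$. Let $L$ be the Laurent polynomial ring in $U$. By Proposition 5.1(4), $\mathcal G[U^{-1}]$ is the polynomial ring over $L$ in the active edges, modulo the relations listed there. Up to units of $L$, these relations have the following meaning.

- A cable carries one value from its beginning to its end.
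- A duplication turns $m$ into $(m,m)$.
- A product turns $(m,m')$ into $mm'$.
- An interchange turns $(m,m')$ into $(m',m)$.
- An equation imposes $m\doteq m'$.

Except at equation junctions, each relation only expresses a new active edge in terms of earlier ones.

**Proposition 6.1.** *Let $\mathbb C[\Sigma]=\mathbb C[t_1,\dots,t_r]/(m_i-m_i'\mid1\le i\le s)$ be the presentation obtained by iterating Theorem 2.2. There is a finite integral union $Z$ of gadgets in the plane such that, in any ladder containing it as in Section 3.1,*
$$\mathcal G[U^{-1}]\cong L[t_1,\dots,t_r]/(m_i-u_im_i'\mid1\le i\le s),\tag{6.1}$$
*where the $t_j$ are active edges and the $u_i$ are signed monomials of $L$.*

*Proof.* We construct $Z$ by induction on $r$. We require in addition that it has outgoing cables carrying $t_1,\dots,t_r$. For a free semigroup, take $r$ wires far apart.

Otherwise let $\Sigma_1,\Sigma_2,m,m'$ be as in Theorem 2.2. Place the circuit for $\Sigma_1$ far above the circuit for $\Sigma_2$. In the upper circuit, duplicate each variable as often as it occurs in $m$. Move the copies below the original cables by interchanges, and multiply them. This creates a new lowest cable carrying $m$. In the same way, give the lower circuit a new highest cable carrying $m'$.

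We perform these operations one at a time, from left to right. Between operations we spread the cables apart, and then bring only the cables concerned to the positions in the table. So no additional edges are shared.

Each new gadget shares with the earlier ones either a single edge, or only edges of the ports listed in Proposition 5.1(3). By Lemma 5.2, both circuits remain integral. For the same reason, the lower circuit remains integral when we attach the reverse wire of an equation junction to its highest cable.

Finally, lead the lowest cable of the upper circuit to this junction. The two integral circuits now share exactly one edge, so their union is integral by Lemma 5.2. The only new condition on the $t_j$ is $m\doteq m'$. ∎

### 6.2. Proof of Theorem 2.3

Take $Z$ from Proposition 6.1. Choose $c$ so large that a translate of $Z$ fits into the ladder. By Proposition 5.3, $A=\bigoplus_\lambda\mathcal G_\lambda$ is the coordinate ring of the toric variety $\mathcal F_0$ of a maximal prime cone.

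Every plain vertex other than the source is the end of a segment in $U$. If it receives an edge from a gadget, this is Proposition 5.1(4). Otherwise it receives an inactive plain edge, because active edges lie in the interior of the ladder and have no common ends. Likewise, every plain vertex other than a sink is the start of a segment in $U$.

It follows that every element of $U$, and every plain vertex, lies on a path from the source to a sink made of segments in $U$. Let $f\in A$ be the product of all such paths. It is a monomial in Plücker coordinates involving every $k\in K$, and $\mathcal G[f^{-1}]=\mathcal G[U^{-1}]$. The torus-stable affine open set $\{f\ne0\}\subseteq\mathcal F_0$ therefore has coordinate ring
$$A[f^{-1}]_0=\mathcal G[U^{-1}]_0 .$$

The segments in $U$ connect all plain vertices, so their degrees generate the grading lattice. Multiplying each $t_j$ in (6.1) by a monomial of $L$, we may assume that it has degree zero. The new coefficients $u_i$ then have degree zero, and
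$$\mathcal G[U^{-1}]_0=L_0[t_1,\dots,t_r]/(m_i-u_im_i'\mid1\le i\le s),$$
where $L_0$ is a Laurent polynomial ring.

The exponents of the ratios $m_i/m_i'$ form a basis of the kernel of $\mathbb Z^r\to\mathbb Z\Sigma$. This kernel is a direct summand of $\mathbb Z^r$. Hence the assignment $m_i/m_i'\mapsto u_i$ extends to a homomorphism $\mathbb Z^r\to L_0^\times$. Rescaling the $t_j$ by it makes all $u_i$ equal to $1$. The coordinate ring is therefore $L_0\otimes\mathbb C[\Sigma]$. ∎

### 6.3. Polytopes of prime cones

Let $\lambda=\sum_{k\in K}m_k\omega_k$ with all $m_k>0$. The *polytope* of a maximal prime cone with coordinate ring $A$ is the convex hull of the exponents of $A_\lambda$, taken with respect to the character lattice of the dense torus. Its Ehrhart polynomial at $d$ is $\dim\overline A_{d\lambda}$, where the bar denotes normalization. Combinatorial mutations preserve Ehrhart polynomials [ACGK12].

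**Corollary 6.2.** *There is a constant $c_0$ with the following property. If the ladder contains $l$ disjoint square grids of side $c_0$, then the polytopes of the maximal prime cones of $\operatorname{Trop}(\mathcal F)$ have at least $l+1$ different Ehrhart polynomials.*

*Proof.* Let $W$ be the circuit of the cusp $t_1^2=t_2^3$, and put $H=G_W$. Choose $c_0$ so that $W$ fits in a square with a margin of $3$. For $0\le j\le l$, place copies of $W$ in the first $j$ squares. Their union is integral, with algebra
$$\mathcal G_j=H^{\otimes j}\otimes\mathbb C[\text{remaining edges}].$$
Let $E_j$ be the Ehrhart polynomial of the resulting cone. As in Section 6.2, every Laurent monomial of degree zero in $\mathcal G_j$ is a ratio of monomials in paths. Hence $E_j(d)=\dim(\overline{\mathcal G_j})_{d\lambda}$.

Let $M$ be the algebra generated by the port edges of $W$ and the leading monomials of the segments meeting $W$. Its Hilbert function is at most that of the algebra generated by these edges and segments in $B$. By Lemma 4.1(1), that Hilbert function is in turn at most the Hilbert function of $H$.

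A monomial of degree $d\lambda$ in $\overline{\mathcal G_j}$ satisfies conservation at the vertices of the next copy of $W$. Its part on that copy therefore lies in $M$. Put
$$B_j=\overline H^{\otimes j}\otimes H\otimes\mathbb C[\text{remaining edges}].$$
We obtain
$$E_j(d)\le\dim(B_j)_{d\lambda}\le E_{j+1}(d).$$

Suppose that the second inequality is an equality for all $d$. Take $f$ as in Section 6.2 for $j+1$ copies. After multiplying $f$ by some of its own factors, we may assume that its degree is a multiple of $\lambda$. Then $B_j[f^{-1}]_0$ is normal, and so is its Laurent extension $B_j[f^{-1}]$. This is impossible, since by (6.1) the latter ring has the cusp as a tensor factor.

Thus $E_j\le E_{j+1}$, with strict inequality for some $d$. The polynomials $E_0,\dots,E_l$ are therefore distinct. ∎

The ladders of the complete flag varieties contain a number of such squares which grows quadratically in $n$. This gives Corollary 1.2.

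## References

[ACGK12] M. Akhtar, T. Coates, S. Galkin, A. Kasprzyk, *Minkowski polynomials and mutations*, SIGMA 8 (2012), 094.

[BF23] G. Balla, X. Fang, *Tropical symplectic flag varieties: a Lie-theoretic approach*, arXiv preprint, 2023.

[BCKS00] V. Batyrev, I. Ciocan-Fontanine, B. Kim, D. van Straten, *Mirror symmetry and toric degenerations of partial flag manifolds*, Acta Math. 184 (2000), 1–39.

[BLMM17] L. Bossinger, S. Lamboglia, K. Mincheva, F. Mohammadi, *Computing toric degenerations of flag varieties*, in Combinatorial Algebraic Geometry, Springer, 2017, 247–281.

[BMN21] L. Bossinger, F. Mohammadi, A. Nájera Chávez, *Families of Gröbner degenerations, Grassmannians and universal cluster algebras*, SIGMA 17 (2021), 059.

[BC23] W. Bruns, A. Conca, *Sagbi combinatorics of maximal minors and a Sagbi algorithm*, arXiv:2302.14345.

[CMZ22] O. Clarke, F. Mohammadi, F. Zaffalon, *Toric degenerations of partial flag varieties and combinatorial mutations of matching field polytopes*, arXiv:2206.13975.

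[Cor26] D. Corey, *The $E_6$-Grassmannian, its minuscule Coxeter matroids, and the lines on a cubic surface*, arXiv:2611.19606.

[CL23] D. Corey, D. Luber, *Singular matroid realization spaces*, arXiv:2307.11915.

[ES96] D. Eisenbud, B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996), 1–45.

[FFFM19] X. Fang, E. Feigin, G. Fourier, I. Makhlin, *Weighted PBW degenerations and tropical flag varieties*, Commun. Contemp. Math. 21 (2019), 1850016.

[FMS97] K. Fischer, W. Morris, J. Shapiro, *Affine semigroup rings that are complete intersections*, Proc. Amer. Math. Soc. 125 (1997), 3137–3145.

[FT18] S. Fomin, D. Thurston, *Cluster algebras and triangulated surfaces. Part II: Lambda lengths*, Mem. Amer. Math. Soc. 255 (2018).

[FH21] N. Fujita, A. Higashitani, *Newton–Okounkov bodies of flag varieties and combinatorial mutations*, Int. Math. Res. Not. (2021), 9567–9607.

[JKSV26] M. Joswig, K. Kühn, B. Sturmfels, M. Vallée, *Tropical geometry of $G_2$*, arXiv:2611.24456.

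[KM19] K. Kaveh, C. Manon, *Khovanskii bases, higher rank valuations, and tropical geometry*, SIAM J. Appl. Algebra Geom. 3 (2019), 292–336.

[Kin76] R. C. King, *Weight multiplicities for the classical groups*, Lecture Notes in Physics 50, Springer, 1976, 490–499.

[MM24] I. Makedonskyi, I. Makhlin, *Poset polytopes and pipe dreams: types C and B*, arXiv preprint, 2024.

[Mak22] I. Makhlin, *Gelfand–Tsetlin degenerations of representations and flag varieties*, Transform. Groups 27 (2022), 563–596.

[Mnë88] N. Mnëv, *The universality theorems on the classification problem of configuration varieties and convex polytopes varieties*, Lecture Notes in Math. 1346, Springer, 1988, 527–543.

[Ros97] J. C. Rosales, *On presentations of subsemigroups of $\mathbb N^n$*, Semigroup Forum 55 (1997), 152–159.

[SS04] D. Speyer, B. Sturmfels, *The tropical Grassmannian*, Adv. Geom. 4 (2004), 389–411.

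[Stu96] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[Vak06] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006), 569–590.
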